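\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Norm Asymptotics for\\ Toeplitz Matrices with Fisher-Hartwig Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ottcher and Virtanen determined how the spectral norm of a Toeplitz matrix with one Fisher-Hartwig singularity grows with the dimension. We derive their theorem from dominated convergence and Euler's integral for the Gamma function, without computing any Fourier coefficient of the symbol. A brief additional argument settles their conjecture on several singularities.
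\end{abstract}

\section{Introduction}

Let $a$ be an integrable function on the unit circle $\bT$, let
$a_j=\frac1{2\pi}\int_{-\pi}^{\pi}a(e^{i\theta})e^{-ij\theta}d\theta$,
and let $\|T_n(a)\|$ be the spectral norm of $T_n(a)=(a_{j-l})_{j,l=0}^{n-1}$. This paper concerns the unbounded symbols
\begin{equation}\label{symbol}
a(t)=|t-t_0|^{-2\alpha}\varphi_{\beta,t_0}(t)\,b(t),\qquad
\varphi_{\beta,t_0}(t)=\exp(i\beta\arg(-t/t_0)).
\end{equation}
Here $t_0\in\bT$, the argument is taken in $(-\pi,\pi]$, the numbers $\alpha$ and $\beta$ are complex with $0<\re\alpha<1/2$, and $b$ is bounded, measurable, and continuous at $t_0$ with $b(t_0)\ne0$. The customary normalization $-1/2<\re\beta\le1/2$ will not be needed. The main result of B\"ottcher and Virtanen \cite[Theorem 3.3]{BV} is the formula
\begin{equation}\label{main}
\|T_n(a)\|\sim\|K\|\,|b(t_0)|\,n^{2\re\alpha}\qquad(n\to\infty).
\end{equation}
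In it, $\sim$ says that the quotient of the two sides tends to $1$, and $K$ is the integral operator on $L^2(0,1)$ with the kernel $k(x-y)$, where
\begin{equation}\label{kernel}
k(u)=\frac{\Gamma(1-2\alpha)}{\pi}\,\sin\bigl(\pi(\alpha-\beta\sgn u)\bigr)\,|u|^{2\alpha-1}.
\end{equation}
Our purpose is to give a short proof of (\ref{main}) in this generality.

The proof in \cite{BV} has three parts. It takes an exact formula for the Fourier coefficients in the case $b=1$ and extracts their asymptotics. It shows that certain step kernels converge to the singular kernel $k(x-y)$, which requires separate estimates inside, outside, and along the border of a shrinking strip about the diagonal. Finally, it restores $b$ by estimating quadratic forms on three ranges of frequencies. The later treatments known to us also pass through the asymptotics of the entries. Rambour \cite{R} adapts the argument to products of two matrices, and Merlev\`ede, Najim, and Tian \cite{MNT} adapt its second part to covariance matrices of long-memory time series with regularly varying entries. Tian \cite[Theorem 2.3]{T} handles positive regularly varying symbols by a norm comparison with a pure power, to which \cite{MNT} applies.

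We work with the symbol instead and multiply it, for $t_0=1$, by $e^{-\eps n|\theta|}$. This changes the symbol, and hence the matrix, by at most a constant times $(\eps n)^{2\re\alpha}$. After rescaling, the entries of the new matrix are uniformly bounded, and their limit may be taken under the integral sign. Thus no singular kernel has to be discretized, and $b$ needs no separate treatment. The same exponential factor turns the limit into Euler's integral, which produces the constants in (\ref{kernel}).

The individual tools are classical. The passage from matrices to step kernels is due to Widom \cite{W1,W2,W3} and is the basis of \cite{BV} as well. Rescaling a symbol about a distinguished point is familiar from Widom's work on extreme eigenvalues and, in the theory of long memory, from Dobrushin and Major \cite{DM}. Exponential damping is the textbook way of finding the Fourier transform of a power \cite[Chapter II]{GS}. The simplification comes from applying the damping to the symbol before letting $n$ go to infinity.

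Sections \ref{S2} and \ref{S3} contain the whole proof of (\ref{main}). Section \ref{S4} is a supplement on Conjecture 4.1 of \cite{BV}.

\section{Some Integral Operators}\label{S2}

We use three standard inequalities. First, $\|T_n(f)\|\le\|f\|_\infty$, because $T_n(f)$ is a compression of multiplication by $f$ on $L^2(\bT)$. Second, the norm of an integral operator on $L^2(0,1)$ is at most the $L^2$ norm of its kernel. Third, if the kernel is $h(x-y)$, then the norm is at most $\int_{-1}^1|h(u)|\,du$ (Young's inequality).

For $f\in L^1(\bT)$, let $W_n(f)$ be the integral operator on $L^2(0,1)$ with the kernel $nf_{[nx]-[ny]}$, the brackets standing for the integer part.

\begin{lem}[Widom]\label{L1}
We have $\|W_n(f)\|=\|T_n(f)\|$.
\end{lem}

\emph{Proof.} The functions $e_j=\sqrt n\,\chi_{[j/n,(j+1)/n)}$, $0\le j<n$, are orthonormal, and the kernel equals $\sum_{j,l}f_{j-l}\,e_j(x)e_l(y)$. So $W_n(f)$ has the matrix $T_n(f)$ on their span and vanishes on its orthogonal complement. $\quad\square$

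\medskip
Put $\rho=2\re\alpha\in(0,1)$ and, for $\eps>0$,
\[
w(\xi)=|\xi|^{-2\alpha}e^{-i\pi\beta\sgn\xi},\qquad
k_\eps(u)=\frac1{2\pi}\int_{\bR}w(\xi)\,e^{-\eps|\xi|}\,e^{-i\xi u}\,d\xi .
\]
Let $K_\eps$ be the integral operator on $L^2(0,1)$ with the kernel $k_\eps(x-y)$.

\begin{lem}\label{L2}
We have $\|K_\eps-K\|\to0$ as $\eps\to0$, and $K\ne0$.
\end{lem}

\emph{Proof.} Euler's integral $\int_0^\infty\xi^{s-1}e^{-z\xi}d\xi=\Gamma(s)z^{-s}$, valid for $\re s>0$ and $\re z>0$ with the principal branch of the power, gives
\[
k_\eps(u)=\frac{\Gamma(1-2\alpha)}{2\pi}
\Bigl(e^{-i\pi\beta}(\eps+iu)^{2\alpha-1}+e^{i\pi\beta}(\eps-iu)^{2\alpha-1}\Bigr).
\]
For $u\ne0$, the power $(\eps\pm iu)^{2\alpha-1}$ has modulus at most $e^{\pi|\im\alpha|}|u|^{\rho-1}$ and tends to $|u|^{2\alpha-1}e^{\pm i\pi(\alpha-1/2)\sgn u}$ as $\eps\to0$. Hence
\[
k_\eps(u)\to\frac{\Gamma(1-2\alpha)}{\pi}\,
\cos\bigl(\pi(\alpha-\tfrac12-\beta\sgn u)\bigr)\,|u|^{2\alpha-1}=k(u).
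\]
By dominated convergence this holds in $L^1(-1,1)$, and Young's inequality yields the first assertion. If $K$ were zero, then $\alpha-\beta$ and $\alpha+\beta$ would be integers. Their sum $2\alpha$ is not an integer. $\quad\square$

\section{Symbols with One Singularity}\label{S3}

Let $U_n$ be the unitary operator of multiplication by $t_0^{-[nx]}$ on $L^2(0,1)$.

\begin{thm}\label{T1}
If $a$ is as in (\ref{symbol}), then
\begin{equation}\label{conv}
\|n^{-2\alpha}\,U_n^*W_n(a)U_n-b(t_0)K\|\to0\qquad(n\to\infty).
\end{equation}
In particular, $\|T_n(a)\|\sim\|K\|\,|b(t_0)|\,n^{2\re\alpha}$.
\end{thm}

\emph{Proof.} The function $\tilde a(t)=a(t_0t)$ has the Fourier coefficients $t_0^ja_j$, so that $U_n^*W_n(a)U_n=W_n(\tilde a)$. We may therefore suppose that $t_0=1$. For $0<|\xi|<\pi n$ put
\[
w_n(\xi)=n^{-2\alpha}a(e^{i\xi/n})
=\Bigl|2n\sin\frac{\xi}{2n}\Bigr|^{-2\alpha}e^{i\beta(\xi/n-\pi\sgn\xi)}\,b(e^{i\xi/n}),
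\]
and put $w_n(\xi)=0$ elsewhere. Since $|\sin s|\ge2|s|/\pi$ for $|s|\le\pi/2$, and $b$ is bounded and continuous at $1$, we have for all $\xi\ne0$
\begin{equation}\label{dom}
|w_n(\xi)|\le C|\xi|^{-\rho},\qquad \lim_{n\to\infty}w_n(\xi)=b(1)w(\xi),
\end{equation}
with $C$ independent of $n$ and $\xi$. Fix $\eps>0$ and write $a=f+g$, where
\[
f(e^{i\theta})=a(e^{i\theta})\,e^{-\eps n|\theta|}\qquad(|\theta|<\pi).
\]
Both $f$ and $g$ depend on $n$ and $\eps$.

Because $1-e^{-s}\le\min(1,s)\le s^\rho$ for $s\ge0$, we have
\[
|n^{-2\alpha}g(e^{i\xi/n})|=|w_n(\xi)|\,(1-e^{-\eps|\xi|})\le C\eps^\rho
\qquad(0<|\xi|<\pi n).
\]
Thus $\|n^{-2\alpha}W_n(g)\|\le C\eps^\rho$, by Lemma \ref{L1} and the bound $\|T_n(g)\|\le\|g\|_\infty$.

The substitution $\theta=\xi/n$ in the integral defining the Fourier coefficients of $f$ shows that the kernel of $n^{-2\alpha}W_n(f)$ is
\[
\frac1{2\pi}\int_{\bR}w_n(\xi)\,e^{-\eps|\xi|}\,e^{-i\xi([nx]-[ny])/n}\,d\xi .
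\]
By (\ref{dom}), the integrand is dominated by the integrable function $C|\xi|^{-\rho}e^{-\eps|\xi|}$. These kernels are therefore bounded uniformly in $n,x,y$, and they converge at each point $(x,y)$ to $b(1)k_\eps(x-y)$. So they converge in $L^2((0,1)^2)$, and $n^{-2\alpha}W_n(f)\to b(1)K_\eps$ in norm.

Adding the two parts, we obtain
\[
\limsup_{n\to\infty}\|n^{-2\alpha}W_n(a)-b(1)K\|\le C\eps^\rho+|b(1)|\,\|K_\eps-K\|.
\]
By Lemma \ref{L2}, the right side tends to zero with $\eps$, which proves (\ref{conv}). The norm asymptotics follows from Lemma \ref{L1}, since $b(t_0)K\ne0$. $\quad\square$

\section{Symbols with Several Singularities}\label{S4}

Now let
\[
a=b\,\sigma_1\cdots\sigma_R,\qquad
\sigma_r(t)=|t-t_r|^{-2\alpha_r}\varphi_{\beta_r,t_r}(t),
\]
with distinct points $t_r\in\bT$, complex $\alpha_r,\beta_r$ such that $0<\re\alpha_r<1/2$, and a bounded measurable function $b$ that is continuous and nonzero at every $t_r$. Write $K^{(r)}$ for the operator $K$ with the parameters $\alpha_r,\beta_r$, and put
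\[
\rho=2\max_r\re\alpha_r,\qquad M=\{r:2\re\alpha_r=\rho\},\qquad
c_r=b(t_r)\prod_{s\ne r}\sigma_s(t_r).
\]
The next theorem is Conjecture 4.1 of \cite{BV}. It is proved there when $M$ has one element and when all quotients $t_r/t_s$ are roots of unity. (In the arXiv version the conjecture is printed with $b(t_r)$ in place of $c_r$. This is evidently a misprint, since the arguments given there for both special cases produce $c_r$.) We combine (\ref{conv}) with the device of taking high powers, known from the Cotlar-Stein lemma.

\begin{thm}\label{T2}
We have $\|T_n(a)\|\sim L\,n^\rho$, where $L=\max_{r\in M}|c_r|\,\|K^{(r)}\|$.
\end{thm}

\emph{Proof.} Partition $\bT$ into arcs $J_1,\dots,J_R$ with $t_r$ in the interior of $J_r$. Then $a\chi_{J_r}$ is $\sigma_r$ times a bounded function that is continuous at $t_r$ and has the value $c_r$ there. Let $V_r$ be multiplication by $t_r^{-[nx]}$; here and below we suppress the dependence on $n$. Applying Theorem \ref{T1} to each $a\chi_{J_r}$ we get $\|n^{-\rho}W_n(a)-A\|\to0$, where
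\[
A=\sum_{r\in M}A_r,\qquad A_r=n^{2i\im\alpha_r}c_r\,V_rK^{(r)}V_r^*.
\]
Note that $\max_{r\in M}\|A_r\|=L>0$ for every $n$. By Lemma \ref{L1}, it remains to show that $\|A\|\to L$.

For $r\ne s$, the unitary operator $V_r^*V_s$ is multiplication by $(t_r/t_s)^{[nx]}$. The geometric sums $\sum_{j=p}^q(t_r/t_s)^j$ are bounded, so the integral of this function over any subinterval of $(0,1)$ is $O(1/n)$. As step functions are dense in $L^2(0,1)$, it follows that $V_r^*V_s\to0$ weakly. Hence $\|XV_r^*V_sY\|\to0$ for operators $X,Y$ of finite rank and, by approximation, for all compact $X,Y$. Each $K^{(r)}$ is compact, being by (\ref{conv}) a norm limit of operators of finite rank. Consequently,
\[
\|A_r^*A_s\|\to0\quad\mbox{and}\quad\|A_rA_s^*\|\to0\qquad(r\ne s).
\]
Fix an integer $m\ge1$ and expand $(A^*A)^m$. Every product in which two neighboring factors have different indices tends to zero, and thus
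\[
\|A\|^{2m}=\|(A^*A)^m\|=\Bigl\|\sum_{r\in M}(A_r^*A_r)^m\Bigr\|+o(1).
\]
The summands are positive semidefinite and the largest of their norms is $L^{2m}$, so the norm of the sum lies between $L^{2m}$ and $RL^{2m}$. Therefore
\[
L\le\liminf_{n\to\infty}\|A\|\le\limsup_{n\to\infty}\|A\|\le R^{1/(2m)}L.
\]
Letting $m\to\infty$ finishes the proof. $\quad\square$

\end{document}
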